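\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title[Envelopes and rough solutions]{Quasi-plurisubharmonic envelopes and rough solutions of degenerate Monge-Amp\`ere equations}
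\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Complex Monge-Amp\`ere equations with a semi-positive and big reference form and an $L^p$ density have bounded solutions, which are regular on a Zariski open set. We answer in the negative two questions about their global regularity.

When the form is not closed, the solution can be discontinuous, even for a smooth positive volume form. When the form is the curvature of a big line bundle on a projective threefold, the solution need not be H\"older continuous, and any prescribed modulus of continuity can fail.

Both examples come from quasi-plurisubharmonic envelopes. We also show that such an envelope is continuous as soon as its restriction to the degeneracy locus is.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

On a compact K\"ahler manifold, the solution of a complex Monge-Amp\`ere equation with density in $L^p$, $p>1$, is H\"older continuous. This is due to Ko{\l}odziej \cite{Kol98,Kol08}. The search for canonical metrics on singular varieties has led to equations whose reference form is only semi-positive \cite{EGZ09,Zha06}. Following the Hermitian Calabi-Yau theorem of Tosatti-Weinkove \cite{TW10}, Guedj and Lu \cite{GL22,GL23} have developed a theory in which this form is not assumed to be closed either. This article is concerned with the global regularity of the solutions in these degenerate settings.

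\smallskip

Let $X$ be a compact connected complex manifold of dimension $n$, with a Hermitian form $\omega_X$ and volume form $dV=\omega_X^n$. Let $\theta$ be a smooth semi-positive $(1,1)$-form which is {\it big}. This means that $\theta+dd^c\rho$ dominates a Hermitian form for some function $\rho$ with analytic singularities. We call $Z=\{\rho=-\infty\}$ the {\it degeneracy locus}. The equation is
\begin{equation}\tag{MA}\label{eq:MA}
(\theta+dd^c\f)^n=e^{\lambda\f}f\,dV,\qquad \f\in\PSH(X,\theta),
\end{equation}
where $\lambda\geq0$ and $0\leq f\in L^p$, $p>1$, is suitably normalized. The following is known.
\begin{itemize}
\item There are bounded solutions, by \cite{EGZ09,Zha06} when $\theta$ is closed and by \cite{GL23} in general.
\item When $\theta$ is closed they are locally H\"older continuous in $X\setminus Z$ \cite{DDG14}. See \cite{GL23,Dang26,BLZ26} for regularity results with non-closed forms.
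\item They are continuous on all of $X$ when $\theta$ is the pull-back of a K\"ahler form on a normal variety \cite{DZ10,CGZ13,GGZ23,CC24}. In that setting logarithmic moduli of continuity are obtained for semi-ample line bundles in \cite{DV23}, and H\"older estimates for smoothable K\"ahler-Einstein varieties in \cite{GKSS25}.
\end{itemize}
These works leave open whether, for an arbitrary semi-positive and big form, the solutions are continuous, or H\"older continuous, across $Z$. We refer to \cite{DGZ16} for a discussion of this circle of problems. Our first result shows that continuity fails in the generality of \cite{GL23}.

\begin{thmA}
For every $n\geq4$ there exist a projective manifold $X$ of dimension $n$, a semi-positive and big form $\theta$, and a smooth positive volume form $\mu$, such that the unique bounded solution of
$$
(\theta+dd^c\f)^n=e^{\f}\mu
$$
is discontinuous. It is not even a pointwise limit of continuous $\theta$-plurisubharmonic functions.
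\end{thmA}

This function also solves \eqref{eq:MA} with $\lambda=0$ and a density pinched between two positive constants.

\smallskip

The form in Theorem A is not closed. Our second result shows that H\"older continuity fails even for closed forms with integral cohomology class. By a {\it modulus} we mean a non-decreasing function $m:(0,+\infty)\to(0,+\infty)$ with $m(0^+)=0$.

\begin{thmB}
Fix a modulus $m$ and $n\geq3$. There exist a projective manifold $X$ of dimension $n$, a big line bundle on $X$ with a smooth metric of semi-positive curvature $\theta$, and a bounded density $f\geq0$, such that
$$
(\theta+dd^c\f)^n=f\,dV
$$
has a continuous solution $\f$ with
$$
\sup_{x\neq y}\frac{|\f(x)-\f(y)|}{m(\dist(x,y))}=+\infty .
$$
\end{thmB}

Bounded solutions are here unique up to an additive constant \cite{EGZ09}, so none of them has modulus $m$. In particular the results of \cite{DV23} do not extend from semi-ample to semi-positive line bundles.

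\smallskip

The proofs rest on the idea at the heart of \cite{GL22}. The Monge-Amp\`ere measure of the envelope
$$
P_\theta(h)=\sup\{u\in\PSH(X,\theta)\;:\;u\leq h\}
$$
lives on the contact set and is controlled there by the obstacle, whether or not $\theta$ is closed. Guedj and Lu use this to compare Monge-Amp\`ere volumes. We use it, along with the resulting volume bounds, to produce solutions of \eqref{eq:MA} that can be estimated by hand. Upper bounds come from Liouville's theorem along entire curves on which $\theta$ vanishes. Lower bounds come from explicit competitors.

In both examples the irregularity is located on $Z$. Our last result shows that, as far as continuity of envelopes is concerned, only the values on $Z$ matter.

\begin{thmC}
Let $\theta$ be semi-positive and big, and let $h$ be continuous. Then $P_\theta(h)$ is continuous in $X\setminus Z$. It is continuous at a point $y\in Z$ if and only if its restriction to $Z$ is continuous at $y$.
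\end{thmC}

Several ingredients are borrowed. The approximation of envelopes in Proposition \ref{pro:zerotemp} is Berman's \cite{Ber19}. Thin sets were used by Forn{\ae}ss to build plurisubharmonic functions that cannot be regularized (see \cite{FS87}). The line bundle of Theorem B is a variant of Zariski's classical examples (see \cite[Section 2.3]{Laz04}), and the small divisors that govern it are those of Ueda's theory \cite{Ued83}. The proof of Theorem C uses Demailly's regularization in the manner of \cite{BD12,DDG14}.

\smallskip

We stress what is not proved here. We do not decide whether solutions are always continuous when $\theta$ is {\it closed}, nor whether they are H\"older continuous when $\theta$ comes from a K\"ahler form on a singular variety. The density in Theorem B is bounded, and we do not know whether it can be taken smooth.

\section{Envelopes as solutions}

We normalize $dd^c=\frac{i}{2\pi}\partial\overline\partial$ and write $\theta_u=\theta+dd^cu$. All reference forms are smooth.

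\subsection{Semi-positive and big forms}

A function $u$ is $\theta$-plurisubharmonic ($\theta$-psh) if it is locally the sum of a smooth and a psh function, and $\theta_u\geq0$. When $u$ is bounded, the measure $\theta_u^n$ and the mixed measures are well defined and positive, even if $d\theta\neq0$ \cite[Section 1.1]{GL22}.

\begin{defi}
A semi-positive form $\theta$ is big if there is a $\theta$-psh function $\rho\leq0$ with analytic singularities such that $\theta_\rho$ dominates a Hermitian form. We set
$$
v_-(\theta)=\inf\left\{\int_X\theta_u^n\;:\;u\in\PSH(X,\theta)\cap L^\infty(X)\right\}.
$$
\end{defi}

If $h$ is continuous, then $P_\theta(h)$ is the largest $\theta$-psh function lying below $h$. Constants are $\theta$-psh, so $\min_Xh\leq P_\theta(h)\leq h$.

We shall use the following four statements, which are respectively Lemma 1.2, Theorem 2.3, Proposition 3.2 and Corollary 2.9 of \cite{GL22}.

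\begin{theorem}\label{thm:GL}
Let $\theta$ be semi-positive with $\int_X\theta^n>0$, and let $u,v$ be bounded $\theta$-psh functions.
\begin{enumerate}
\item If $u\leq v$, then ${\bf 1}_{\{u=v\}}\theta_u^n\leq{\bf 1}_{\{u=v\}}\theta_v^n$.
\item If $h$ is continuous, then $(\theta+dd^cP_\theta(h))^n$ is carried by $\{P_\theta(h)=h\}$.
\item If $0\leq\theta'\leq\theta$, then $v_-(\theta')\leq v_-(\theta)$.
\item If $v_-(\theta)>0$, $\lambda>0$ and $e^{-\lambda v}\theta_v^n\geq e^{-\lambda u}\theta_u^n$, then $v\leq u$.
\end{enumerate}
\end{theorem}

We also need the following special case of the existence theorem of \cite{GL23}.

\begin{theorem}\label{thm:exist}
Let $\theta$ be semi-positive and big, and let $\mu$ be a smooth positive volume form. There are $c>0$ and a bounded $\theta$-psh function $\p$ with $\theta_\p^n=c\mu$. For each $\lambda>0$ there is a unique bounded $\theta$-psh function $\f$ with $\theta_\f^n=e^{\lambda\f}\mu$.
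\end{theorem}

\subsection{The Monge-Amp\`ere measure of an envelope}

\begin{prop}\label{pro:density}
Let $\theta$ be semi-positive with $\int_X\theta^n>0$, let $h$ be smooth, and set $u=P_\theta(h)$. There is $C>0$ such that
$$
\theta_u^n\leq C\,{\bf 1}_{\{u=h\}}\,dV .
$$
\end{prop}

\begin{proof}
Choose $B>0$ with $\theta_h\leq B\omega_X$. Then
$$
B\omega_X+dd^c(u-h)=\theta_u+(B\omega_X-\theta_h)\geq\theta_u\geq0 .
$$
Thus $u-h\leq0$ is $B\omega_X$-psh. Applying Theorem \ref{thm:GL}(1) to the form $B\omega_X$ and the functions $u-h$ and $0$, we obtain
$$
{\bf 1}_{\{u=h\}}\theta_u^n\leq{\bf 1}_{\{u=h\}}(B\omega_X+dd^c(u-h))^n\leq B^n{\bf 1}_{\{u=h\}}dV .
$$
By Theorem \ref{thm:GL}(2), $\theta_u^n$ has no mass outside $\{u=h\}$.
\end{proof}

\subsection{Smooth volume forms}

The density given by Proposition \ref{pro:density} is only bounded. The next result replaces it by a smooth positive one, at the cost of a small uniform error.

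\begin{prop}\label{pro:zerotemp}
Let $\theta$ be semi-positive and big. Assume that $\theta\geq\Theta$, where $\Theta$ is closed and semi-positive with $\int_X\Theta^n>0$. Let $h$ be smooth, and let $\f_\lambda$ be the bounded solution of
$$
(\theta+dd^c\f_\lambda)^n=e^{\lambda(\f_\lambda-h)}dV .
$$
Then $\f_\lambda$ converges to $P_\theta(h)$ uniformly on $X$ as $\lambda\to+\infty$.
\end{prop}

\begin{proof}
Since $\Theta$ is closed, Stokes' theorem gives $v_-(\Theta)=\int_X\Theta^n>0$. Hence $v_-(\theta)>0$ by Theorem \ref{thm:GL}(3), and we may use Theorem \ref{thm:GL}(4).

Set $u=P_\theta(h)$. Proposition \ref{pro:density} gives $\theta_u^n\leq Ce^{\lambda(u-h)}dV$. The function $u'=u+\lambda^{-1}\log C$ therefore satisfies
$$
e^{-\lambda u'}\theta_{u'}^n\leq e^{-\lambda h}dV=e^{-\lambda\f_\lambda}\theta_{\f_\lambda}^n ,
$$
so $\f_\lambda\leq u+\lambda^{-1}\log C$.

For the lower bound, use Theorem \ref{thm:exist} to find a bounded $\theta$-psh function $\p\leq h$ with $\theta_\p^n=c\,dV$. For $\lambda\geq1$ set
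$$
v=(1-\lambda^{-1})u+\lambda^{-1}\p+\lambda^{-1}\log(c\lambda^{-n}).
$$
Then $\lambda(v-h)\leq\log(c\lambda^{-n})$, hence
$$
\theta_v^n\geq\lambda^{-n}\theta_\p^n=c\lambda^{-n}dV\geq e^{\lambda(v-h)}dV .
$$
It follows that $\f_\lambda\geq v\geq u-O(\lambda^{-1}(1+\log\lambda))$ on $X$.
\end{proof}

\section{Prescribing the form along a divisor}\label{sec:cone}

We explain here how any semi-positive form on a projective manifold can be realized as the restriction of a semi-positive and big form to its degeneracy locus.

\subsection{The construction}

Let $Y$ be a projective manifold of dimension $n-1$. Fix an ample line bundle $A$ on $Y$, with a metric whose curvature is a K\"ahler form $\omega_Y$. Let $\pi:X\to Y$ be the $\PP^1$-bundle obtained by adding a section at infinity $Y_\infty$ to the total space of $A^{-1}$. It is a projective manifold of dimension $n$, and we identify $Y$ with the zero section.

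Let $t$ denote the logarithm of the squared norm on $A^{-1}$. In a local trivialization $e^t=|\xi|^2e^{g}$, where $\xi$ is the fiber coordinate and $dd^cg=\omega_Y$. On $X\setminus Y_\infty$ we set
$$
\Theta=dd^c\log(1+e^t),\qquad\rho=\log\frac{e^t}{1+e^t}\leq0 .
$$
Near $Y_\infty$, in the coordinate $\xi'=1/\xi$, these read $\Theta=dd^c\log(|\xi'|^2+e^g)$ and $\rho=g-\log(|\xi'|^2+e^g)$. Both therefore extend smoothly across $Y_\infty$.

The form $\Theta$ is closed and semi-positive, and it is the curvature of a smooth metric on ${\mathcal O}(Y_\infty)$. It is positive on the fibers of $\pi$, positive definite outside $Y$, and its restriction to $Y$ is zero. The function $\rho$ has a logarithmic pole along $Y$, and
\begin{equation}\label{eq:rho}
dd^c\rho=\pi^*\omega_Y-\Theta+[Y].
\end{equation}

Given a semi-positive form $\gamma$ on $Y$, closed or not, we set
\begin{equation}\label{eq:theta}
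\theta=\pi^*\gamma+\Theta .
\end{equation}

\begin{lemma}\label{lem:cone}
The form $\theta$ is semi-positive and big, with degeneracy locus $Y$, and $\theta|_Y=\gamma$. If $0\leq\e\leq1$ and $v$ is $(\gamma+\e\omega_Y)$-psh on $Y$, then $v\circ\pi+\e\rho$ is $\theta$-psh on $X$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} we have $\theta+dd^c(\rho/2)\geq\frac12(\Theta+\pi^*\omega_Y)$, and the right hand side is a K\"ahler form. Similarly
$$
\theta+dd^c(v\circ\pi+\e\rho)\geq\pi^*(\gamma+\e\omega_Y+dd^cv)+(1-\e)\Theta\geq0 .\qedhere
$$
\end{proof}

\subsection{Null curves}

We say that a holomorphic map $F:\C\to Y$ is a {\it null curve} if $F^*\gamma=0$.

\begin{lemma}\label{lem:null}
Every bounded $\theta$-psh function on $X$ is constant along every null curve.
\end{lemma}

\begin{proof}
Let $u$ be such a function and $F$ a null curve, so that $F^*\theta=0$. Fix $\e>0$. Near any point of $X$ there is a quadratic polynomial $Q$ in local coordinates with $\theta\leq dd^cQ\leq\theta+\e\omega_X$. The function $u+Q$ is psh, hence $(u+Q)\circ F$ is subharmonic. Thus $u\circ F$ is quasi-subharmonic on $\C$, and $dd^c(u\circ F)\geq-\e F^*\omega_X$. Letting $\e\to0$ shows that $u\circ F$ is subharmonic. Being bounded on $\C$, it is constant.
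\end{proof}

\section{Discontinuous solutions}

We prove Theorem A for $n=4$. In higher dimension one multiplies $Y$ by $\PP^{n-4}$, pulls back $\gamma$ and all the functions below, and keeps the new variable fixed.

\subsection{A form whose kernel turns on a thin set}

Let $\T=\C/\Z[i]$ and $Y=\PP^1\times\T\times\T$, with coordinates $(z,\zeta,w)$. We write
$$
\omega_{FS}=dd^c\log(1+|z|^2),\qquad\omega_\T=\tfrac{i}{2\pi}\,dw\wedge d\overline w .
$$
Fix $b>0$ so small that the function
$$
h_0(w)=b\sin^2(\pi\,{\rm Re}\,w)
$$
is $\omega_\T$-subharmonic. It satisfies $0\leq h_0\leq b$, $h_0(0)=0$ and $h_0(1/2)=b$.

Set $z_j=2^{-j}$ for $j\geq1$, and
$$
\phi(z)=\kappa\sum_{j\geq1}2^{-j}\log\frac{|z-z_j|^2}{(1+|z|^2)(1+|z_j|^2)} .
$$
For $0<\kappa\leq1$ this is a non-positive $\omega_{FS}$-subharmonic function on $\PP^1$. It equals $-\infty$ at each $z_j$ and is finite at $0$. We choose $\kappa$ so small that $\phi(0)\geq-b/2$.

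The set $G=\{\phi<-b\}$ is open and contains every $z_j$. Choose a closed disc $D_j\subset G$ with center $z_j$ and radius at most $2^{-j-2}$. These discs are disjoint and accumulate only at $0$. Choose $s_j\in{\mathcal C}^\infty(\PP^1)$ supported in $D_j$, with $s_j(z_j)\neq0$ and $\|s_j\|_{{\mathcal C}^j}\leq2^{-j}$. The sum $s=\sum_js_j$ is smooth, and
$$
s(0)=0,\qquad s(z_j)\neq0,\qquad{\rm supp}\,s\subset G\cup\{0\}.
$$
We consider the semi-positive form
$$
\gamma=\omega_{FS}+\tfrac{i}{2\pi}\,\alpha\wedge\overline\alpha,\qquad\text{where }\ \alpha=dw-s(z)\,d\zeta ,
$$
and we let $X$ and $\theta$ be given by Section \ref{sec:cone}. Let $Y_0=\{0\}\times\T\times\T\subset Y\subset X$.

\begin{lemma}\label{lem:rigid}
Every continuous $\theta$-psh function on $X$ is constant on $Y_0$.
\end{lemma}

\begin{proof}
For fixed $(z,\zeta,w)$, the map $\tau\mapsto(z,\zeta+\tau,w+s(z)\tau)$ is a null curve. Let $u$ be continuous and $\theta$-psh. Taking $z=0$, Lemma \ref{lem:null} shows that $u(0,\zeta,w)$ does not depend on $\zeta$.

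Fix $w,w'\in\C$ and set $\tau_j=(w'-w)/s(z_j)$. Taking $z=z_j$, Lemma \ref{lem:null} gives
$$
u(z_j,0,w)=u(z_j,\tau_j,w').
$$
Along a subsequence, the image of $\tau_j$ in $\T$ converges to some $\tau$. By continuity $u(0,0,w)=u(0,\tau,w')$, and the latter equals $u(0,0,w')$.
\end{proof}

Discontinuous functions escape this constraint, because $G$ is thin at $0$.

\begin{lemma}\label{lem:competitor}
The function $v=\max(h_0(w)+\phi(z),0)$ is $\gamma$-psh on $Y$. It satisfies $v\leq h_0$ and $v(0,0,1/2)\geq b/2$.
\end{lemma}

\begin{proof}
The two inequalities follow from $\phi\leq0\leq h_0$ and $\phi(0)\geq-b/2$. Set $\gamma_0=\omega_{FS}+\omega_\T$. The function $v$ is $\gamma_0$-psh, as a maximum of two $\gamma_0$-psh functions.

We claim that $\gamma+dd^cv\geq0$ near any point with $z\neq0$. If $z\in G$, then $v=0$ nearby, and $\gamma\geq0$. If $z\notin G$, then $z\notin{\rm supp}\,s$, so $\gamma=\gamma_0$ nearby. This proves the claim.

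It remains to consider $Y_0$. The current
$$
\gamma+dd^cv=(\gamma-\gamma_0)+(\gamma_0+dd^cv)
$$
has measure coefficients. The smooth form $\gamma-\gamma_0$ does not charge $Y_0$, and $\gamma_0+dd^cv$ is positive. So the part of $\gamma+dd^cv$ carried by $Y_0$ is positive too.
\end{proof}

\subsection{Proof of Theorem A}

Set $h=h_0\circ\pi$ and $u=P_\theta(h)$. By Lemmas \ref{lem:cone} and \ref{lem:competitor}, the function $v\circ\pi$ is $\theta$-psh and lies below $h$. Therefore, on $Y_0$,
$$
u(0,0,1/2)\geq b/2,\qquad\text{while}\qquad u(0,0,0)\leq h_0(0)=0 .
$$
Since $\theta\geq\Theta$, Proposition \ref{pro:zerotemp} applies. We fix $\lambda$ so large that $|\f_\lambda-u|\leq b/8$ on $X$. Then $\f_\lambda$ is not constant on $Y_0$. By Lemma \ref{lem:rigid}, it is not a pointwise limit of continuous $\theta$-psh functions. In particular it is discontinuous.

Finally, the form $\lambda\theta$ is semi-positive and big, and $\f=\lambda\f_\lambda$ solves
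$$
(\lambda\theta+dd^c\f)^n=e^\f\mu,\qquad\mu=\lambda^ne^{-\lambda h}dV .
$$
This proves Theorem A, with $\lambda\theta$ as reference form. \qed

\begin{remark}
The cohomology class of $\gamma$ on the torus $\{z\}\times\T\times\T$ depends on $z$. This is impossible for a closed form, so the construction does not adapt to the closed case.
\end{remark}

\section{Closed forms and moduli of continuity}

We prove Theorem B for $n=3$. In higher dimension one multiplies $Y$ by $\PP^{n-3}$ and pulls back the data. By Lemma \ref{lem:null}, the restriction to $Y$ of a bounded $\theta$-psh function does not depend on the new variable.

\subsection{A flat ruled surface}

We identify $\C$ with $\R^2$ and $\Z[i]$ with $\Z^2$. Fix $a\in\R^2\setminus\Q^2$, and let $Y$ be the quotient of $\C\times\PP^1$ by the action
$$
k\cdot(z,w)=\left(z+k,\,e^{2\pi i\langle a,k\rangle}w\right),\qquad k\in\Z^2 .
$$
This is a ruled surface over $\T$, hence it is projective. We equip it with the metric induced by the product of the Euclidean and Fubini-Study metrics, and we write $[z,w]$ for the class of $(z,w)$.

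The Fubini-Study form in the variable $w$ is invariant. It descends to a closed semi-positive form $\gamma$ on $Y$, which is the curvature of a smooth metric on the line bundle of the section $\{w=\infty\}$. Let $X$ and $\theta$ be given by Section \ref{sec:cone}. Then $\theta$ is the curvature of a smooth metric on a line bundle, which is big by Lemma \ref{lem:cone}.

The maps $z\mapsto[z,w_0]$ are null curves. The group $\{e^{2\pi i\langle a,k\rangle}\}$ is infinite, hence dense in the unit circle. So the null curve through $[0,w_0]$ is dense in
$$
M_r=\{|w|=r\}\subset Y,\qquad r=|w_0|\in[0,+\infty].
$$

Set $p_0=[0,1]\in M_1$. Fix a smooth function $h_0$ on $Y$ with
$$
h_0(p_0)=0\qquad\text{and}\qquad h_0\geq\dist(\cdot,p_0)^2 .
$$
Our solution is
$$
\f=P_\theta(h_0\circ\pi).
$$
By Proposition \ref{pro:density} it satisfies $\theta_\f^n=f\,dV$ with $f$ bounded.

\begin{lemma}\label{lem:onY}
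The function $\f$ vanishes on $M_1$, and its restriction to $Y$ is continuous.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:null}, $\f$ is constant on each of the null curves above. Each of them is dense in some $M_r$. By upper semi-continuity, its value on such a curve is at most its value at any point of $M_r$. Hence $\f$ is constant on $M_r$. Since $0\leq\f\leq h_0$ on $Y$ and $h_0(p_0)=0$, this constant is $0$ for $r=1$.

Thus $\f|_Y$ is given by a bounded radial function of $w$, which is subharmonic with respect to the Fubini-Study form on $\PP^1$. Radial bounded subharmonic functions are continuous, including at the center.
\end{proof}

\subsection{Almost invariant functions}

For an integer $q\geq1$, choose $k_q\in\Z^2$ nearest to $qa$, and set
$$
b_q=qa-k_q,\qquad d_q=|b_q|=\dist(qa,\Z^2)\in(0,1).
$$
The function $\sigma(w)=2w/(1+|w|^2)$ is smooth on $\PP^1$, with $|\sigma|\leq1$. We consider
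$$
\p_q(z,w)=1-{\rm Re}\left(\sigma(w)^q\,e^{-2\pi i\langle b_q,z\rangle}\right).
$$
Under the action of $k\in\Z^2$, the expression in parentheses is multiplied by $e^{2\pi i\langle k_q,k\rangle}=1$. So $\p_q$ is a smooth function on $Y$, with values in $[0,2]$. When $d_q$ is small, it varies slowly along the null curves.

\begin{lemma}\label{lem:modes}
There is $c>0$, independent of $q$, such that $v_q=cq^{-2}\p_q$ lies below $h_0$ and is $(\gamma+\e_q\omega_Y)$-psh, where $\e_q=d_q^2/q^2$.
\end{lemma}

\begin{proof}
The first and second derivatives of $\sigma^q$ on $\PP^1$ are $O(q)$ and $O(q^2)$. Those of $e^{-2\pi i\langle b_q,z\rangle}$ are $O(d_q)$ and $O(d_q^2)$. The Hessian of $\p_q$ in a direction $(\dot z,\dot w)$ is therefore bounded in absolute value by
$$
C\left(q|\dot w|+d_q|\dot z|\right)^2\leq2C\left(q^2|\dot w|^2+d_q^2|\dot z|^2\right),
$$
where $|\dot w|$ is the Fubini-Study length. This has two consequences. First,
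$$
dd^c\p_q\geq-C'\left(q^2\gamma+d_q^2\,\omega_Y\right).
$$
Second, $\p_q$ attains its minimum $0$ at $p_0$, so Taylor's formula along geodesics gives $\p_q\leq C'q^2\dist(\cdot,p_0)^2$. It suffices to take $c=1/C'$.
\end{proof}

\begin{prop}\label{pro:modulus}
There are $c,C>0$ and, for every $q\geq1$, points $x_q,p_q\in X$ such that
$$
\f(x_q)-\f(p_q)\geq\frac{c}{q^2}
\qquad\text{and}\qquad
0<\dist(x_q,p_q)\leq C\exp\left(-\frac{c}{2d_q^2}\right).
$$
\end{prop}

\begin{proof}
By Lemmas \ref{lem:cone} and \ref{lem:modes}, the function $v_q\circ\pi+\e_q\rho$ is $\theta$-psh and lies below $h_0\circ\pi$. Hence
$$
\f\geq v_q\circ\pi+\e_q\rho\qquad\text{on }X .
$$
Take $p_q=[0,e^{i\pi/q}]\in M_1$. Then $\p_q(p_q)=2$, and $\f(p_q)=0$ by Lemma \ref{lem:onY}. Choose $x_q$ in the fiber $\pi^{-1}(p_q)$ with $\rho(x_q)=-c/d_q^2$. We get
$$
\f(x_q)\geq\frac{2c}{q^2}-\frac{d_q^2}{q^2}\cdot\frac{c}{d_q^2}=\frac{c}{q^2}.
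$$
The second estimate holds because $\dist(x,\pi(x))\leq Ce^{\rho(x)/2}$ for all $x\in X$.
\end{proof}

\begin{remark}
H\"older continuity fails for {\it every} $a\notin\Q^2$. Indeed, Dirichlet's theorem gives infinitely many $q$ with $d_q^2\leq2/q$. For these $q$, Proposition \ref{pro:modulus} yields
$$
\f(x_q)-\f(p_q)\geq c'\,|\log\dist(x_q,p_q)|^{-2}
$$
once $q$ is large, and the distance tends to $0$.
\end{remark}

\subsection{Proof of Theorem B}

Let $m$ be a modulus. For each $q\geq1$ choose $\delta_q>0$ so small that
$$
m\left(q\exp\left(-\frac1{q\delta_q^2}\right)\right)\leq q^{-3}.
$$
The set of $a\in\R^2$ such that $\dist(qa,\Z^2)<\delta_q$ for infinitely many $q$ is a $G_\delta$ which contains $\Q^2$. By Baire's theorem it contains a point $a\notin\Q^2$. We perform the above construction with this $a$.

If $d_q<\delta_q$ and $q\geq\max(C,2/c)$, then Proposition \ref{pro:modulus} gives $m(\dist(x_q,p_q))\leq q^{-3}$, hence
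$$
\frac{\f(x_q)-\f(p_q)}{m(\dist(x_q,p_q))}\geq cq .
$$
This happens for infinitely many $q$. The continuity of $\f$ follows from Lemma \ref{lem:onY} and Theorem C, whose proof below is independent of this section. \qed

\section{Continuity across the degeneracy locus}

\subsection{Regularization}

We recall the form of Demailly's regularization that we need.

\begin{theorem}\label{thm:Dem}
Let $\theta$ be a smooth real $(1,1)$-form and $u$ a bounded $\theta$-psh function. There are constants $A,K,t_0>0$ and probability measures $\nu_{x,t}$, for $x\in X$ and $0<t\leq t_0$, with the following properties.
\begin{enumerate}
\item The measure $\nu_{x,t}$ is carried by $B(x,At)$, and $\nu_{x,t}\leq At^{-2n}dV$.
\item Set $u_t(x)=\int u\,d\nu_{x,t}$. For $c>0$ and $0<\delta\leq t_0$, the function
$$
U_{c,\delta}=\inf_{0<t\leq\delta}\left\{u_t+Kt^2+Kt-c\log\frac t\delta\right\}
$$
is quasi-psh and satisfies $\theta+dd^cU_{c,\delta}\geq-A(c+\delta)\,\omega_X$.
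\end{enumerate}
\end{theorem}

This formulation is that of \cite[Lemma 1.12]{BD12} and \cite[Lemma 4.1]{KN19}, where $\theta$ is respectively closed and Hermitian. It follows from Kiselman's minimum principle and from the Hessian estimate of \cite[Section 4]{Dem94}, which only uses the inequality $dd^cu\geq-\theta$.

\subsection{Proof of Theorem C}

Rescaling $\omega_X$, we may assume that $\theta_\rho\geq\omega_X$. Set $u=P_\theta(h)$. Let $y$ be either a point of $X\setminus Z$, or a point of $Z$ at which $u|_Z$ is continuous. Since $u$ is upper semi-continuous, it suffices to show that
$$
\liminf_{x\to y,\;x\notin Z,\;x\neq y}u(x)\geq u(y).
$$
Below $o(1)$ denotes a quantity that tends to $0$ as $x\to y$.

If $y\in Z$, let $y'$ be a point of $Z$ nearest to $x$. If $y\notin Z$, let $y'=y$. Set $d=\dist(x,y')$. In both cases $d\to0$ and $u(y')\to u(y)$ as $x\to y$. Moreover
\begin{equation}\label{eq:loj}
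|\rho(x)|\leq C_0|\log d|
\end{equation}
for $x$ close to $y$. This is {\L}ojasiewicz's inequality when $y\in Z$, and it is clear when $y\notin Z$.

Fix $0<\eta<1/3$. We apply Theorem \ref{thm:Dem} with
$$
\delta=d,\qquad c=\frac\eta{|\log d|},
$$
and we set $U=U_{c,\delta}$ and $\tau=A(c+\delta)=o(1)$.

\smallskip

\noindent{\it Step 1: $u(x)\geq U(x)-AC_0\eta-o(1)$.}
The function $(1-\tau)U+\tau\rho$ is $\theta$-psh. Since $u\leq h$ and $h$ is uniformly continuous, taking $t=\delta$ in the infimum shows that $U\leq h+o(1)$ uniformly on $X$. As $\rho\leq0$, the definition of the envelope yields
$$
u\geq(1-\tau)U+\tau\rho-o(1)\qquad\text{on }X .
$$
The functions $U$ are uniformly bounded, and $\tau|\rho(x)|\leq AC_0\eta+o(1)$ by \eqref{eq:loj}. The claim follows.

\smallskip

\noindent{\it Step 2: $U(x)\geq u(y)-\eta^2-o(1)$.}
Take coordinates $z$ centered at $y$, and $B>0$ such that $\tilde u=u+B|z|^2$ is psh near $y$. By upper semi-continuity we can fix $r>0$ with $\tilde u\leq u(y)+\eta^2$ on $\{|z|\leq2r\}$. In the rest of the proof balls are Euclidean. There is $K_1\geq1$, independent of $x$, such that $|y'-x|\leq K_1d$ and $\nu_{x,t}$ is carried by $\overline B(x,K_1t)$. The function
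$$
N(R)=\max_{\overline B(x,R)}\tilde u
$$
is non-decreasing and convex in $\log R$. For $x$ close to $y$ we have
$$
N(K_1d)\geq u(y')\geq u(y)-\eta^2\qquad\text{and}\qquad N(r)\leq u(y)+\eta^2 .
$$
By convexity, the slope of $N$ with respect to $\log R$ on $(0,3K_1d]$ is at most
$$
\frac{2\eta^2}{\log(r/3K_1d)}\leq\frac{3\eta^2}{|\log d|}\leq c .
$$
Let $0<t\leq d$ and $R=K_1t$. We infer
\begin{equation}\label{eq:slope}
N(R)\geq u(y)-\eta^2-c\log\frac dt
\qquad\text{and}\qquad
N(3R)-N(R)\leq c\log3 .
\end{equation}

Pick $x'\in\overline B(x,R)$ with $\tilde u(x')=N(R)$. The function $N(3R)-\tilde u$ is non-negative and superharmonic on $B(x',2R)$, and this ball contains $B(x,R)$. The density bound on $\nu_{x,t}$ and the mean value inequality at $x'$ give
$$
\int(N(3R)-\tilde u)\,d\nu_{x,t}\leq C\,(N(3R)-N(R))\leq Cc\log3=o(1).
$$
Since $\tilde u-u=o(1)$ on $B(x,K_1d)$, it follows that $u_t(x)\geq N(R)-o(1)$, uniformly in $t$. Together with \eqref{eq:slope} this yields
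$$
u_t(x)-c\log\frac td\geq u(y)-\eta^2-o(1),
$$
and we take the infimum over $t$.

\smallskip

The two steps show that $\liminf u(x)\geq u(y)-\eta^2-AC_0\eta$. We conclude by letting $\eta\to0$. \qed

\end{document}
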